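# Identification in the binary instrumental variable model when every covariate is mismeasured

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instrument is often valid only conditional on covariates that are recorded with error. Existing corrections need a known error mechanism, auxiliary measurements, or strong models for the outcome and the errors. We show that, generically, none of these is needed once there are several covariates. Each covariate is measured once, through its own unknown non-differential mechanism, which need not be additive or unbiased. The covariate distribution, propensity score, compliance probabilities and baseline outcome regression are nonparametric. With $k\ge3$ continuous covariates, the complier average causal effect is generically identified if the conditional effect has no $k$-way interaction, and generically not identified without this restriction. With $k\ge 4$ and stronger conditions, identification holds for almost every baseline regression drawn from a Gaussian process. An explicit order condition covers categorical covariates. We also treat unconfounded observational studies, and simultaneous misclassification of the instrument, treatment and outcome.

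**Keywords:** Complier average causal effect; Generic identification; Metric entropy; Nonclassical measurement error; Residual confounding

## 1 Introduction

A basic question in causal inference is what mismeasured data reveal when the errors are unknown and no validation sample exists. Jiang and Ding (2020) study this question in the binary instrumental variable model of Angrist et al. (1996). Non-differential misclassification of the instrument, treatment and outcome multiplies the Wald ratio by a positive constant, so its sign survives and its size can be bounded; see also Ura (2018). These results hold within strata of correctly measured covariates. Outside randomized experiments, however, the covariates are what make the instrument valid (Abadie, 2003). Their errors leave residual confounding, which can create an effect or reverse one (Greenland, 1980).

Nonparametric corrections for mismeasured confounders use outside information. Kuroki and Pearl (2014) and Vollmer et al. (2026) invert a known error mechanism. Hu and Schennach (2008) and Miao et al. (2018) use further variables that satisfy completeness conditions. Liu and Ghassami (2026) give bounds when the mechanism is unknown. Point identification without outside information has required more structure, such as a scalar regressor and an independent regression error (Schennach and Hu, 2013; Hu et al., 2022), additive independent measurement errors (Gassiat et al., 2022), or linearity (Ben-Moshe, 2021). The closest work is that of Miles et al. (2018) and Miles et al. (2024). The former test for no effect under classical errors. The latter, following Lewbel (1997), construct instruments from the observed data when the outcome regression is linear in the error-prone confounders.

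We obtain point identification with a nonparametric baseline regression and nonparametric errors. The reason is a difference in dimension. An error mechanism is a function of two arguments, whereas excluding one interaction from the causal effect constrains a function of $k$ arguments. When $k\geq 3$, wrong error mechanisms have too little freedom to satisfy the constraint. We prove this for categorical covariates under an order condition, and for continuous covariates in both a topological and a probabilistic sense.

Our notions of genericity follow Allman et al. (2009), Hunt et al. (1992) and Andrews (2017). The probabilistic proof adapts the entropy comparison that underlies Vitushkin's theorem on superpositions of smooth functions (Kolmogorov and Tikhomirov, 1959). All proofs are in the Supplementary Material.

## 2 Notation and assumptions

Let $Z$, $D$ and $Y$ be the binary instrument, treatment and outcome, with potential values $D_z$ and $Y_z$ under $Z=z$. The covariates $X=(X_1,\ldots,X_k)$ are unobserved. We observe $(Z,D,Y,X')$, where each measurement $X_j'$ takes values in an arbitrary measurable space.

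**Assumption 1.** Conditional on $X$, (a) $Z$ is independent of $(Y_1,Y_0,D_1,D_0)$, (b) $D_1\ge D_0$, and (c) $Y_1$ and $Y_0$ have equal means among always-takers and among never-takers.

**Assumption 2.** Conditional on $(X,Z,D,Y)$, the $X_j'$ are independent, and $X_j'$ has distribution $A_j(\cdot\mid X_j)$ for an unknown kernel $A_j$.

Let $p$ be the density or mass function of $X$. Define $e(x)=\mathrm{pr}(Z=1\mid X=x)$ and $d_z(x)=\mathrm{pr}(D=1\mid Z=z,X=x)$. A *latent law* is a distribution of $(X,Z,D,Y)$ with $p>0$, $0<e<1$ and $d_1>d_0$ everywhere. It determines functions $g$ and $\tau$ through
$$E(Y\mid Z=z,X=x)=g(x)+\tau(x)d_z(x)\qquad(z=0,1).$$
We call $g$ the baseline regression. Under Assumption 1, the Wald ratio $\tau(x)$ is the effect among compliers with $X=x$, and the complier average causal effect is
$$\tau_c=\frac{E[\tau(X)\{d_1(X)-d_0(X)\}]}{E\{d_1(X)-d_0(X)\}}.$$
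If $D=Z$, then Assumption 1 is unconfoundedness and $\tau_c$ is the average treatment effect.

Let $\mathcal T_q$ be the space of sums of functions that each depend on at most $q$ coordinates.

**Assumption 3.** $\tau\in\mathcal T_q$ for a given $q$.

Thus $q=0$ gives a constant effect and $q=1$ an additive one. The choice $q=k-1$ excludes only the $k$-way interaction, and $q=k$ excludes nothing. Assumption 3 does not restrict $p$, $e$, $d_z$ or $g$. Let $\mathcal M_q$ be the set of latent laws that satisfy it.

The labels of the values of $X_j$ cannot be identified, so we use a target that does not depend on them. Let $\pi(x)$ be the $2\times2\times2$ probability table of $(Z,D,Y)$ given $X=x$, and let $\Lambda$ be the distribution of $\pi(X)$. It determines $\tau_c$ and the whole distribution of $\tau(X)$.

A *competitor* of a latent law and its kernels is a latent law in $\mathcal M_q$, with its own kernels, that gives the same distribution of $(Z,D,Y,X')$ under Assumption 2. We mark its quantities with tildes. Competitors need not satisfy Assumption 1, which makes the identification results stronger.

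For a latent law $P$ and a function $G$, let $P^G$ be obtained by adding $G(X)$ to $\mathrm{pr}(Y=1\mid Z,D,X)$. This replaces $g$ by $g+G$ and preserves $p$, $e$, $d_z$ and $\tau$. Call $G$ *admissible* if the resulting probabilities lie in $[0,1]$. Every sufficiently small $G$ is admissible when the original outcome probabilities are bounded away from 0 and 1.

## 3 Misclassified categorical covariates

Suppose that $X_j$ has $K_j\geq 2$ levels, in both the true law and its competitors. A kernel is injective if its $K_j$ conditional distributions are linearly independent. Define
$$n_j=\prod_{i\ne j}K_i,\qquad \ell_j=\sum_{S\not\ni j,\ |S|\le q}\ \prod_{i\in S}(K_i-1).$$

**Theorem 1.** *Let $P\in\mathcal M_q$ satisfy $e(x)\ne e(x^*)$ whenever $x$ and $x^*$ differ in exactly one coordinate. Suppose that*
$$n_j-\ell_j>\sum_{i\ne j}K_i(K_i-1)+K_j-1\qquad(j=1,\ldots,k).\tag{1}$$
*For Lebesgue-almost every admissible $G$, the following holds. If $P^G$ is observed through injective kernels, then every competitor with injective kernels has the same latent law and the same kernels, up to a permutation of the levels of each covariate.*

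The left side of (1) counts the restrictions on the effect at one level of $X_j$. The right side counts the error parameters that can enter those restrictions. For binary covariates, the left side is at least $\binom{k-1}{2}+k$ when $q\le k-4$, and the right side is $2k-1$. This gives the following corollary.

**Corollary 1.** *Condition (1) holds for $k\ge5$ binary covariates and $q\le k-4$.*

Theorem 1 then identifies $\tau_c$. It also identifies all $2k$ sensitivities and specificities, under the usual convention that the two add to more than one for each covariate.

## 4 Mismeasured continuous covariates

Now let $X\in[0,1]^k$. We call a latent law Lipschitz or $C^\rho$ if the eight functions in $p\pi$ have that property. Some condition must prevent $X_j'$ from being pure noise. We use two conditions, both stated in terms of estimating functions of $X_j$ from $X_j'$.

A kernel has *order $s$* if there is a constant $M$ such that every $\phi\in C^s[0,1]$ satisfies
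$$\phi(t)=E\{\psi(X'_j)\mid X_j=t\}\quad\text{for some }\psi\text{ with }\sup|\psi|\le M\|\phi\|_{C^s}.$$

For a positive sequence $\kappa=(\kappa_n)$, a kernel is *$\kappa$-stable* if, for all sufficiently large $n$ and all $i\le n$, there is a function $\psi$ with
$$\sup|\psi|\le\kappa_n,\qquad \sup_t\big|E\{\psi(X'_j)\mid X_j=t\}-t^i\big|\le 1/n.$$

Stability is a quantitative form of injectivity, and $\kappa$ may grow arbitrarily fast. Every kernel that is continuous in total variation and injective on signed measures is $\kappa$-stable for some $\kappa$. The single choice $\kappa_n=\exp(n^2)$ covers all kernels of finite order and normal errors of every variance. Section S3 verifies these facts.

Fix $\rho\in\{1,2,\ldots,\infty\}$. Let $\Theta_q$ be the set of $C^\rho$ laws in $\mathcal M_q$ whose eight cell probabilities are positive, with the $C^\rho$ topology. The laws that satisfy the inequalities implied by Assumption 1 strictly form an open subset.

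**Theorem 2.** *Let $k\ge3$ and $q\le k-1$, and fix any $\kappa$. There is a dense $G_\delta$ subset of $\Theta_q$ on which the following holds. Whatever the $\kappa$-stable kernels, every Lipschitz competitor with $\kappa$-stable kernels has $\tilde\Lambda=\Lambda$. In particular, $\tau_c$ is identified.*

*If $q\le k-2$, the same statement holds in the space of $C^\rho$ laws in $\mathcal M_q$ with $D=Z$ and four positive cell probabilities.*

The generic set does not depend on the kernels. The errors can therefore be chosen adversarially after the latent law is fixed, and they need not be small. The next theorem shows that the restriction on $q$ cannot be relaxed.

**Theorem 3.** *Let $q=k$. On an open dense subset of $\Theta_k$, for any kernels, there is a competitor in $\Theta_k$ with $\tilde\tau_c\ne\tau_c$. Its latent law can be taken arbitrarily close to the true one, and its kernels have order $s$ if the true kernels do.*

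Thus, for $k\ge3$ and $\kappa_n\ge\exp(n^2)$, the effect $\tau_c$ is generically identified if and only if $q<k$.

## 5 Almost sure identification under errors of finite order

A dense $G_\delta$ set can have probability zero under a natural distribution on functions. We therefore give a second result, which fixes everything except the baseline regression and draws that regression at random.

**Assumption 4.** The functions $p$ and $e$ are infinitely differentiable. For each $j$, there is one value of the other covariates at which $\partial e/\partial x_j\ne0$ for all $x_j\in[0,1]$.

**Theorem 4.** *Let $k\ge4$, $q\le k-2$ and $s\in\{0,1,\ldots\}$. There is a finite $\rho_0(k,s)$ such that the following holds for every integer $\rho\ge\rho_0(k,s)$. Let $P\in\mathcal M_q$ be a $C^\rho$ law satisfying Assumption 4. Let $G$ be a centered Gaussian process with $C^\rho$ paths whose reproducing kernel Hilbert space contains $C^{\rho+k}([0,1]^k)$.*

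*Almost surely on the event that $G$ is admissible, for all kernels of order $s$, every $C^\rho$ competitor of $P^G$ with kernels of order $s$ has the same $\Lambda$ as $P^G$.*

A Matérn process whose reproducing kernel Hilbert space is the Sobolev space of order $\rho+k$ satisfies the condition on $G$. Theorem 4 holds for every $P$ that meets its assumptions. It allows independent or dependent covariates, one-sided noncompliance, $D=Z$, and the null hypothesis $\tau\equiv0$.

## 6 Simultaneous measurement errors of $Z$, $D$, $Y$ and $X$

Suppose that we observe only $(Z',D',Y',X')$. Each of $Z'$, $D'$ and $Y'$ is independent of all other variables given its own true value. Let $r_Z$, $r_D$ and $r_Y$ denote sensitivity plus specificity minus one, and assume that they are positive. Let $\Lambda'$ be the analogue of $\Lambda$ for $(Z',D',Y')$.

**Corollary 2.** *Fix the unknown sensitivities and specificities. Theorem 1, the first statement of Theorem 2, and Theorem 4 then identify $\Lambda'$ under their respective conditions. Consequently:*

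*(a) the distribution of $\tau(X)\,r_Y/r_D$ is identified;*

*(b) if $Z'=Z$, then $\tau_c\,r_Y/r_D$, and hence the sign of $\tau_c$, is identified;*

*(c) under Assumption 1, the identified set for $\tau_c$ is the same as if $X$ were observed.*

The factor $r_Y/r_D$ is that of Jiang and Ding (2020). Corollary 2 shows that their conclusions generically survive when the strata themselves are unobserved.

## 7 Illustrations

**Example 1.** An instrument is valid given ten binary comorbidities, each coded with unknown sensitivity and specificity. Its propensity score is logistic with nonzero main effects. Corollary 1 allows the treatment effect to contain all interactions among up to six comorbidities. The baseline regression is saturated over the 1,024 strata.

**Example 2.** An observational study has four continuous confounders and a logistic propensity score with nonzero slopes. Some confounders are measured with Laplace errors of unknown scale, which have order 2. The others are self-reported. At every true value the report is correct with probability at least $\alpha_0>1/2$, and otherwise it follows an arbitrary distribution on $[0,1]$ that depends on the truth. Such kernels have order 0. Theorem 4 applies to sufficiently smooth laws, with arbitrary pairwise interactions in the treatment effect. The analyst need not know which confounder has which type of error.

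**Example 3.** An instrument is valid given three continuous covariates. Each is recorded as an unknown increasing transformation of its true value plus normal noise of unknown variance. An injective transformation of a measurement does not affect stability, so Theorem 2 applies. It requires only that the conditional effect have no three-way interaction.

## 8 Discussion

### 8.1 Further comments on genericity

Some exceptional set is unavoidable for $\Lambda$. If $g$ and $\tau$ are both constant, then Assumption 3 survives every measurement error and carries no information about the kernels. Our theorems do not describe the exceptional set. They also make no claim about negligible subfamilies, such as exactly linear baseline regressions, for which the methods of Miles et al. (2024) are designed.

### 8.2 Further comments on the assumptions

Independence of the errors across covariates is essential to the argument, because a joint kernel is a function of $2k$ arguments. Theorems 2 and 3 settle the role of $q$ for $k\ge3$. We do not know whether two continuous covariates can suffice, or whether Theorem 4 extends to $k=3$ or $q=k-1$. Condition (1) is sufficient, and we do not claim that it is necessary.

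### 8.3 Further comments on estimation

With categorical covariates and categorical measurements, the model is a finite multinomial model that can be fitted by maximum likelihood. With continuous covariates, our results concern identification only. Rates of convergence, and inference near the exceptional set, remain open.

# Supplementary Material

Section S1 introduces common notation and proves Theorem 1. Section S2 proves Theorem 2. Section S3 proves Theorem 3 and the claims about kernels. Section S4 proves Theorem 4, and §S5 proves Corollary 2.

## S1 Preliminaries and proof of Theorem 1

For $V\in\{1,Z,D,Y,ZD,ZY,DY,ZDY\}$, put $m_V(x)=p(x)E(V\mid X=x)$. We identify a latent law with the vector $m$ of these eight functions. Define
$$N(m)=m_1m_{ZY}-m_Zm_Y,\qquad \Delta(m)=m_1m_{ZD}-m_Zm_D.$$
Then $\Delta=p^2e(1-e)(d_1-d_0)>0$ and $\tau=N/\Delta$. The shift by $G=\gamma/p$ adds
$$\gamma\cdot\{1,\ e,\ E(D\mid X),\ ed_1\}\quad\text{to}\quad(m_Y,m_{ZY},m_{DY},m_{ZDY})\tag{S1}$$
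and leaves the other components unchanged.

When coordinate $j$ is singled out, write $x=(v,t)$ with $t=x_j$. The functions $m_V(v,\cdot)$ are the *sections* of $m$. A *row* is a linear functional on functions of one coordinate. For a row $b$ and a function $f$, let $fb$ denote the row $\phi\mapsto b(f\phi)$.

Let $b$ be a row for coordinate $j$, and let $b_l$ range over products of given rows for the other coordinates. The *ratio along $b$* is the array of values of $N/\Delta$ at the vectors $(b_l\otimes b)(m)$. We use the following observation repeatedly. Suppose that a change in $m$ preserves $b(m_1)$, $b(m_Z)$, $b(m_D)$, $b(m_{ZD})$ and $b(m_Y)$, and adds $\psi(v)$ to $b(m_{ZY})$. Then it adds
$$\lambda_l\,b_l(\psi)\tag{S2}$$
to the ratio along $b$, where $\lambda_l$ is the unchanged value of $m_1/\Delta$ at $(b_l\otimes b)(m)$.

We also use a standard consequence of the dimension theory of semialgebraic sets (Bochnak et al., 1998, §§2.8 and 9.3).

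**Lemma S1.** *Let $I\subset\mathbb R^{n_1}\times\mathbb R^{n_2}$ be semialgebraic. Suppose that its projection on $\mathbb R^{n_1}$ has dimension at most $d$, and that every fiber of that projection has codimension greater than $d$ in $\mathbb R^{n_2}$. Then its projection on $\mathbb R^{n_2}$ has Lebesgue measure zero.*

*Proof of Theorem 1.* Let $m$ correspond to $P^G$. Condition (1) gives $n_j\ge K_j$. Hence, for almost every $G$, the sections of $m_Y$ span $\mathbb R^{K_j}$ for each $j$.

A competitor satisfies $(\otimes_jA_j)m=(\otimes_j\tilde A_j)\tilde m$. By injectivity, the sections of the left side span the range of $A_j$. This range is therefore contained in the range of $\tilde A_j$, which has the same dimension. Thus $B_j=\tilde A_j^{-1}A_j$ is invertible, its columns sum to one, and $\tilde m=(\otimes_jB_j)m$.

Fix invertible matrices $B_i$ for $i\ne j$, and a row $b$ with nonzero entries at two levels $t$ and $t^*$. Because $e(v,t)\ne e(v,t^*)$, every function $\psi(v)$ determines a unique $\gamma$ supported on these two levels with
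$$b(\gamma)=0,\qquad b(e\gamma)=\psi.$$
Suppose that the transformed $m_1$ and $\Delta$ do not vanish, as is true for a competitor. By (S1) and (S2), adding $\gamma/p$ to $G$ then changes the ratio along $b$ by a linear bijection of $\psi$. Assumption 3 confines this ratio to a space of dimension $\ell_j$. The values of $G$ that satisfy it therefore have codimension at least $n_j-\ell_j$.

Rescaling a row does not change the ratio. After normalization, $b$ and the $B_i$ range over a semialgebraic set whose dimension is the right side of (1). By Lemma S1, for almost every $G$ no competitor has a row with two nonzero entries. An invertible matrix with one nonzero entry in each row and unit column sums is a permutation matrix. $\square$

## S2 Proof of Theorem 2

### S2.1 Polynomial laws

The coordinates
$$p,\ e,\ d_0,\ d_1,\ g,\ \tau,\ E(DY\mid Z=0,X),\ E(DY\mid Z=1,X)$$
identify $\Theta_q$ with an open subset of a closed affine subspace of $(C^\rho)^8$. Here $\mathcal T_q$ is closed under uniform limits, because it is characterized by the vanishing of all mixed differences in $q+1$ distinct coordinates. Thus $\Theta_q$ is a Baire space. When $D=Z$, use the coordinates $(p,e,g,\tau)$; the rest of the proof is the same.

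Call a law *anchored* if its coordinates are polynomials and, for each $j$, there is a point $v^j\in\mathbb R^{k-1}$ at which $e(v^j,t)-t$ is constant in $t$. When $q=k-1$, we also require $\tau(v^j,t)-t^2$ to be constant. The point $v^j$ may lie outside the cube.

**Lemma S2.** *Anchored laws are dense.*

*Proof.* The summands of $\tau\in\mathcal T_q$ can be taken to be linear combinations of restrictions of $\tau$, so they are $C^\rho$. Approximating them and the other coordinates shows that polynomial laws are dense.

Read indices cyclically. Let $v^j$ have $x_{j+1}=2$ and all other entries zero. Put $f_j(t)=t-e(v^j,t)+e(v^j,0)$, and add $\sum_j(x_{j+1}/2)^nf_j(x_j)$ to $e$. Since $k\ge3$ and each $f_i(0)=0$, only the $j$th term is nonzero at $(v^j,t)$. The new $e$ therefore has the required form, and the added function tends to zero in $C^\infty$ as $n\to\infty$.

When $q=k-1\ge2$, treat $\tau$ in the same way, with $t^2$ in place of the term $t$ in $f_j$. The added terms belong to $\mathcal T_2$. $\square$

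Fix an anchored law $m$. Let $L\ge2$ bound the degree, in each variable, of $m$, $\tau$ and the multipliers in (S1). Let $\mathcal P_n$ be the space of polynomials in one variable of degree at most $n$.

For $\gamma,\gamma'\in\mathcal P_n^{\otimes k}$, form $m^{\gamma,\gamma'}$ by applying (S1) and adding $(\gamma',\tau\gamma')$ to $(m_{ZD},m_{ZY})$. If $q\le k-2$, fix $\gamma'=0$. Both changes preserve $N=\tau\Delta$, so small perturbations remain in the parameter space.

A *system* consists, for each coordinate, of $n+1$ rows on $\mathcal P_{n+L}$ whose restrictions form a basis of $\mathcal P_n^*$. It is *compatible* if its products, applied to $m^{\gamma,\gamma'}$, give an array with $m_1\ne0$ and $\Delta\ne0$ everywhere and with $N/\Delta\in\mathcal T_q$. An *evaluation* is a nonzero multiple of a functional $\phi\mapsto\phi(t_0)$.

**Lemma S3.** *For all large $n$ and almost every perturbation, every row of every compatible system is an evaluation on $\mathcal P_{n-L}$.*

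*Proof.* **Step 1: a codimension bound.** Fix a system and rows $b^0,\ldots,b^R$ for coordinate $j$. Suppose that there are a nonzero polynomial $h(v)$ and polynomials $\chi_i(v,t)$, $\chi_i'(v,t)$ such that
$$b^{i'}(\chi_i)=b^{i'}(\chi_i')=0,\qquad b^{i'}(e\chi_i+\tau\chi_i')=h\,1(i=i')\tag{S3}$$
for $1\le i\le R$ and $0\le i'\le R$. Suppose also that these polynomials have degree at most $n$ in $t$ and at most $8L$ in each entry of $v$.

Add $\sum_i\psi_i(v)(\chi_i,\chi_i')$ to $(\gamma,\gamma')$, with $\psi_i\in\mathcal P_{n-8L}^{\otimes(k-1)}$. By (S2), the ratio along $b^0$ is unchanged, and the ratio along $b^i$ changes by $\lambda_lb_l(h\psi_i)$. This change is injective in $\psi_i$, since the $b_l$ form a basis of the dual of $\mathcal P_n^{\otimes(k-1)}$.

Because $q\le k-1$, compatibility puts the difference between the ratios along $b^i$ and $b^0$ in $\mathcal T_{k-2}$. On this grid, that space has dimension $(n+1)^{k-1}-n^{k-1}$. So the perturbations that meet these conditions have codimension at least
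$$R\,n^{k-1}-O(n^{k-2}).\tag{S4}$$
If $q\le k-2$, each ratio itself lies in $\mathcal T_{k-2}$, and $b^0$ can be omitted.

We obtain (S3) from Cramer's rule. Consider at most eight linear functionals whose coefficients are polynomials in $v$ of degree at most $L$ in each entry. If they are independent at $v^j$, then some maximal minor $h(v)$ is a nonzero polynomial. The adjugate matrix gives dual vectors, up to the factor $h$, with the required degrees.

**Step 2: four free rows.** Call a list of rows *free* if these rows and their multiples by $t$ are jointly linearly independent on $\mathcal P_n$.

Suppose that coordinate $j$ has a free list $b^0,\ldots,b^3$. By anchoring, the eight functionals $b^i$ and $e(v,\cdot)b^i$ are independent at $v^j$. Hence (S3) holds with $R=3$ and $\chi_i'=0$.

The conditions counted in (S4) involve only these four rows and the rows for the other coordinates. Those rows have $(k-1)n^2+O(n)$ parameters. For $k\ge3$ and large $n$, this is less than $3n^{k-1}-O(n^{k-2})$. By Lemma S1, almost no perturbation has a compatible system of this kind.

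**Step 3: the remaining systems have few parameters.** Suppose that no coordinate has four free rows. For each coordinate, choose a maximal free list, which has at most three rows. Let $U\subset\mathcal P_n^*$ be the span of these rows and their multiples by $t$.

Every other row $b$ satisfies $(\alpha+\beta t)b\in U$ for some $(\alpha,\beta)\ne0$. Multiplication by $\alpha+\beta t$ maps $\mathcal P_{n+L}^*$ onto $\mathcal P_n^*$, with a kernel of dimension $L$. Given the maximal list, each other row therefore has at most $L+8$ parameters. These systems thus form a semialgebraic set of dimension $O(n)$.

Since $k\ge3$, Lemma S1 and (S4) complete the proof if we establish (S3) with $R=1$ whenever some row $b$ is not an evaluation on $\mathcal P_{n-L}$.

**Step 4: finding the rows.** Compatibility gives $b\ne0$ on $\mathcal P_{n-L}$, since that space contains the sections of $m_1$. Hence $b$ and $tb$ are independent on $\mathcal P_{n-L}$. Otherwise $b(t^{i+1})=t_0b(t^i)$ for some $t_0$, and $b$ would be an evaluation. There are three cases, all concerning rows for the same coordinate as $b$.

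(i) Suppose that $q\le k-2$. Take $b^1=b$, omit $b^0$, and set $\chi_1'=0$.

(ii) Suppose that $q=k-1$ and at least three rows are evaluations on $\mathcal P_n$. Their points are distinct, so they are independent on $\mathcal P_{n-L}$. One of them, say $b^0$, lies outside the span of $b$ and $tb$ there.

Cramer's rule gives $\chi_1$, of degree at most $n-L$ in $t$, with $b^0(\chi_1)=b(\chi_1)=0$ and $b(e\chi_1)=h$. Since $e\chi_1$ has degree at most $n$ in $t$ and $b^0$ is an evaluation on $\mathcal P_n$, we also have $b^0(e\chi_1)=0$. Take $b^1=b$ and $\chi_1'=0$.

(iii) Suppose that $q=k-1$ and at most two rows are evaluations on $\mathcal P_n$. Choose four other rows. Some pair of them has a complex span in $\mathcal P_n^*$ that contains no evaluation, even at a complex point. Otherwise the six pairs would give six evaluations. Their points would be distinct, because two of the spans meet only in zero or in multiples of one of the four rows. We would then have six independent functionals in a space of dimension four.

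Call this pair $b^0,b^1$, and let $S$ be its span in $\mathcal P_n^*$. We claim that the six functionals
$$(\chi,\chi')\mapsto b^i(\chi),\quad b^i(\chi'),\quad b^i(e\chi+\tau\chi')\qquad(i=0,1)$$
on $\mathcal P_n^2$ are independent at $v^j$. By anchoring, a dependence would give a nonzero combination $b^*$ of $b^0$ and $b^1$ with $tb^*\in S$ and $t^2b^*\in S$.

If $b^*$ and $tb^*$ are dependent on $\mathcal P_n$, then $b^*$ is an evaluation there. If not, they span $S$, so $(t-t_1)(t-t_2)b^*=0$ on $\mathcal P_n$ for some complex $t_1,t_2$. Then $(t-t_1)b^*$ is an evaluation at $t_2$ in the complex span. Both conclusions contradict the choice of the pair. This proves the claim, and (S3) follows. $\square$

### S2.2 From polynomial laws to a dense $G_\delta$ set

*Proof of Theorem 2.* **Step 1: a closed relation.** Fix an integer $M$. Say that $m$ and $\tilde m$ are *linked* if each coordinate has a countable family of pairs $(f,\tilde f)\in L^\infty[0,1]^2$ with the following properties. The family consists of $(1,1)$ and, for each $n\ge M$ and $i\le n$, one pair with
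$$\|f-t^i\|_\infty\le1/n,\qquad\|\tilde f\|_\infty\le\kappa_n,$$
and one pair with the roles exchanged. Moreover, for every choice of one pair per coordinate,
$$\int(\otimes_jf_j)\,m=\int(\otimes_j\tilde f_j)\,\tilde m.\tag{S5}$$

A law and a competitor, both with $\kappa$-stable kernels, are linked for all large $M$. Indeed, take the conditional means, under the two kernels, of each function $\psi$ in the definition of stability. Being linked is preserved under uniform limits of $(m,\tilde m)$. To see this, extract weak* limits of the pairs by a diagonal argument. The norm bounds persist, and so does (S5), by polynomial approximation of the limiting laws.

Let $\mathcal A_M$ be the set of laws $\tilde m\in\mathcal M_q$ with Lipschitz constant at most $M$, $\tilde m_1\ge1/M$ and $\Delta(\tilde m)\ge1/M$. It is compact in the uniform norm. Fix a metric for weak convergence. Let $O_{M,\varepsilon}$ be the set of $m$ such that every linked $\tilde m\in\mathcal A_M$ has $\mathrm{dist}(\tilde\Lambda,\Lambda)<\varepsilon$.

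Compactness, closedness of the relation and continuity of $\Lambda$ show that $O_{M,\varepsilon}$ is open. The conclusion of the theorem holds on $\bigcap_{M,i}O_{M,1/i}$. By Baire's theorem, it remains to prove that each $O_{M,\varepsilon}$ is dense.

Fix an anchored $m$. Choose perturbations $m_n=m+\Gamma_n\to m$ that satisfy the conclusion of Lemma S3 and whose $Y$-components have sections spanning $\mathcal P_n$ in every coordinate. Almost every perturbation has both properties.

Suppose that $m_n\notin O_{M,\varepsilon}$ for infinitely many $n$. Along a subsequence, there are linked laws $\tilde m_n\in\mathcal A_M$ converging uniformly to a law $\tilde m$ with $\mathrm{dist}\{\Lambda(\tilde m),\Lambda(m)\}\ge\varepsilon$. We show that $\Lambda(\tilde m)=\Lambda(m)$. This contradiction and Lemma S2 prove density.

**Step 2: the competitors give compatible systems.** Fix $n$ and $j$. The span $E_j$ of the sections of $m_n$ satisfies $\mathcal P_n\subset E_j\subset\mathcal P_{n+L}$.

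Integrate a component of $m_n$, and the same component of $\tilde m_n$, against linked functions in all coordinates except $j$. By (S5), this gives functions $\sigma$ and $\tilde\sigma$ with $\int f\sigma=\int\tilde f\tilde\sigma$ for every pair of coordinate $j$.

Both the $f$'s and the $\tilde f$'s approximate every monomial uniformly. Therefore the $\sigma$'s span $E_j$, and a linear combination of the $\sigma$'s vanishes exactly when the same combination of the $\tilde\sigma$'s does. So $\sigma\mapsto\tilde\sigma$ defines a linear injection $B_j:E_j\to C[0,1]$ with
$$\int\tilde f\,B_j\sigma=\int f\sigma\qquad(\sigma\in E_j).\tag{S6}$$
By (S5) and (S6), $\tilde m_n-(\otimes_jB_j)m_n$ integrates to zero against all products of the $\tilde f$'s. Hence $\tilde m_n=(\otimes_jB_j)m_n$.

The rows $\sigma\mapsto(B_j\sigma)(u)$, for $u\in[0,1]$, span $E_j^*$. Each is nonzero on $\mathcal P_n$, because the competitor has a positive density. After an arbitrary extension to $\mathcal P_{n+L}$, each thus belongs to a compatible system. Lemma S3 gives
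$$(B_j\sigma)(u)=w_{jn}(u)\,\sigma\{T_{jn}(u)\}\qquad(\sigma\in\mathcal P_{n-L})$$
for continuous real functions $w_{jn}$ and $T_{jn}$. The function $w_{jn}$ never vanishes and integrates to one by (S6), so it is positive.

**Step 3: passage to the limit.** Let $\nu_{jn}$ be the distribution of $\{u,T_{jn}(u)\}$ when $u$ has density $w_{jn}$. By (S6), its second marginal has the same first $n-L$ moments as the uniform distribution on $[0,1]$. Along a subsequence, $\nu_{jn}$ therefore converges weakly to a measure $\nu_j$ on $[0,1]^2$ with uniform second marginal. Every fixed polynomial is uniformly integrable along this sequence.

Write $\tilde m_n=\bar m_n+\tilde\Gamma_n$, where $\bar m_n=(\otimes_jB_j)m$ and $\tilde\Gamma_n=(\otimes_jB_j)\Gamma_n$. The measure $\bar m_n(u)\,du$ is the $u$-marginal of $m(x)\prod_j\nu_{jn}(du_j,dx_j)$. Thus $\bar m_n$, and hence $\tilde\Gamma_n$, is bounded in $L^1$.

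For a monomial $\phi$ and any sufficiently large integer $i$, (S6) gives, componentwise,
$$\Big|\int\phi\,\tilde\Gamma_n\Big|\le\kappa_i^k\|\Gamma_n\|_{L^1}+\frac{2^k}{i}\|\tilde\Gamma_n\|_{L^1}.$$
Letting $n\to\infty$ and then $i\to\infty$ shows that the left side tends to zero. Hence $\tilde m(u)\,du$ is the $u$-marginal of $m(x)\prod_j\nu_j(du_j,dx_j)$.

The perturbation does not change $m_1$ or $m_Z$. So $m_Z(x)=\tilde e_n(u)m_1(x)$ on the support of $\prod_j\nu_{jn}$, and in the limit $e(x)=\tilde e(u)$ on the support of $\prod_j\nu_j$.

If $(u_j,t)$ and $(u_j,t^*)$ both lie in the support of $\nu_j$, it follows that $e(v,t)=e(v,t^*)$ for every $v$ in the cube. This polynomial identity also holds at $v^j$, so $t=t^*$. Thus $\nu_j$ is carried by the graph of a function $T_j$.

Put $T(u)=\{T_1(u_1),\ldots,T_k(u_k)\}$. Under $\tilde m$, the vector $T(\tilde X)$ has density $p$, and $\tilde\pi(\tilde X)=\pi\{T(\tilde X)\}$ almost surely. Therefore $\Lambda(\tilde m)=\Lambda(m)$. $\square$

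## S3 Proof of Theorem 3 and details on the kernels

*Proof of Theorem 3.* Single out coordinate 1. For small $\varepsilon>0$, define
$$\tilde m(v,t)=\frac{m(v,t)-\varepsilon\int m(v,t')\,dt'}{1-\varepsilon},\qquad \tilde A_1(\cdot\mid t)=(1-\varepsilon)A_1(\cdot\mid t)+\varepsilon\int A_1(\cdot\mid t')\,dt',$$
and keep the other kernels. This is a competitor in $\Theta_k$. If $\psi$ is unbiased for $\phi$ under $A_1$, then $(\psi-\varepsilon\int\phi)/(1-\varepsilon)$ is unbiased under $\tilde A_1$. The order is thus preserved.

With $\omega=1/\{e(1-e)\}$, we have
$$\tau_c=\int(m_{ZY}-em_Y)\,\omega\Big/\int(m_{ZD}-em_D)\,\omega.$$
Let $J(m)$ be the derivative of $\tilde\tau_c$ at $\varepsilon=0$. It is continuous in $m$. Direct differentiation shows that the shift (S1) adds $-\int H\gamma\big/\int p(d_1-d_0)$ to $J(m)$, where
$$H(v,t)=\int\{e(v,t)-e(v,t')\}\left\{\omega(v,t)\frac{p(v,t')}{p(v,t)}+\omega(v,t')\right\}dt'.$$
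If $e(v,\cdot)$ is not constant, then $H(v,\cdot)$ is positive at its maximizer. Laws for which $e$ depends on $x_1$ are dense, and for each of them an arbitrarily small shift makes $J\ne0$. Hence $\{J\ne0\}$ is open and dense. On this set, $\tilde\tau_c\ne\tau_c$ for all small $\varepsilon>0$. $\square$

We now verify the claims about kernels in §§4 and 7.

*Injective kernels.* If a kernel is continuous in total variation, the conditional means of bounded functions form a subspace of $C[0,1]$. If it is also injective on signed measures, this subspace is dense by the Hahn–Banach theorem. The kernel is then $\kappa$-stable for some $\kappa$.

*Kernels of finite order.* These are $\exp(n^2)$-stable, because $\|t^i\|_{C^s}=O(n^s)$ for $i\le n$.

*Normal errors.* The monomial $t^i$ has an unbiased Hermite polynomial estimator. Set it to zero when $|X_j'|>n$. For $i\le n$, the result is bounded by $\exp\{O(n\log n)\}$. By the Cauchy–Schwarz inequality, its bias is at most $\exp\{O(n\log n)-cn^2\}$ for some $c>0$. The kernel is therefore $\exp(n^2)$-stable.

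*Laplace errors.* For scale $\lambda$, extend $\phi$ to a compactly supported $C^2$ function of comparable norm, and take $\psi=\phi-\lambda^2\phi''$.

*Self-reports.* The equation for $\psi$ is $\alpha\psi+(1-\alpha)K\psi=\phi$, where $K$ is a Markov operator and $\alpha(t)\ge\alpha_0>1/2$. It has a solution bounded by a constant times $\sup|\phi|$, because $\alpha^{-1}(1-\alpha)K$ is a strict contraction.

## S4 Proof of Theorem 4

Put $a=56(s+2)$. Write $\|\cdot\|_i$ for the $C^i$ norm and $\|\cdot\|_{-i}$ for its dual. We take $\rho$ large in terms of $k$ and $s$. Exponents written $O(1)$ depend only on $k$ and $s$. Constants in $\lesssim$ may depend on $\rho$, the laws and the kernels, but not on the scales $n$ and $\eta$ or on the points considered. Let $m$ correspond to $P^G$.

### S4.1 An entropy lemma

A *configuration of size $n$* consists of a coordinate $j$, one row $b$ for that coordinate, and $n$ rows for each other coordinate, all with $\|\cdot\|_{-a}\le n$. It also specifies a residual, indexed by $l\in\{1,\ldots,n\}^{k-1}$, of one of two types:
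$$R_l=(b_l\otimes b)(m_Y),\qquad\text{or}\qquad R_l=N\{(b_l\otimes b)(m)\}-\theta_l\,\Delta\{(b_l\otimes b)(m)\}.$$
In the second type, $\theta$ is an array in $\mathcal T_{k-2}$ with entries bounded by $n$.

Both residuals are affine in $G$. Call a configuration *sensitive* if the linear part has a right inverse, from Euclidean space into $C^{\rho+k}$, of norm at most $n^{1.2\rho}$. This property does not depend on $G$.

**Lemma S4.** *Almost surely, for all large $n$, every sensitive configuration of size $n$ has $\max_l|R_l|>n^{-1.4\rho}$.*

*Proof.* First fix a sensitive configuration. The inclusion of $C^{\rho+k}$ in the reproducing kernel Hilbert space is continuous, by the closed graph theorem. The standard deviation of $y^{\mathsf T}R$ is the norm of its linear part on that space. Applying this linear part to the right inverse at $y$ gives
$$\mathrm{var}(y^{\mathsf T}R)\gtrsim n^{-2.4\rho}|y|^2.$$
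Bounding the Gaussian density by its maximum, we obtain a constant $c$ such that
$$\mathrm{pr}\big(\max_l|R_l|\le2n^{-1.4\rho}\big)\le\big(c\,n^{-0.2\rho}\big)^{n^{k-1}}.\tag{S7}$$

Next we partition the configurations. Suppose that $\|G\|_\rho\le n$. Each component of $m$ extends to a function of period 2 in each coordinate with $C^\rho$ norm $\lesssim n$. Its Fourier coefficient at a frequency $\xi\neq 0$ is $\lesssim n|\xi|^{-\rho}$.

A product of rows is bounded on $C^{ka}$, with norm $\lesssim n^k$. Deleting all frequencies above $n^{3/2}$ thus changes each $R_l$ by $\lesssim n^{O(1)-1.5\rho}$. After this deletion, the residual depends only on the values of the rows at the retained trigonometric functions, and on $\theta$. There are $O(n^{5/2})$ such values, and $\theta$ has $O(n^{k-2})$ orthonormal coordinates. All these numbers are $\lesssim n^{O(1)}$.

Round them to multiples of $n^{-2\rho}$. This gives a nonrandom partition into
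$$\exp\big[O\{(n^{5/2}+n^{k-2})\log n\}\big]$$
classes. For large $n$, residuals in the same class differ by at most $n^{-1.4\rho}$ whenever $\|G\|_\rho\le n$.

Choose a sensitive representative from every class that has one. If the conclusion fails at size $n$ and $\|G\|_\rho\le n$, then the event in (S7) occurs for some representative. Since $k-1\ge3>5/2$, the union bounds are summable in $n$. The Borel–Cantelli lemma completes the proof. $\square$

From now on, fix a path $G$ for which Lemma S4 holds.

**Lemma S5.** *If $\|b\|_{-a}\le1$ and $\sup_v|b\{m_Y(v,\cdot)\}|\le\varepsilon$, then $\|b\|_{-(\rho+k)}\lesssim\varepsilon^{1/14}$. In particular, the sections of $m_Y$ span a dense subspace of $C^a[0,1]$.*

*Proof.* Suppose that $b(\phi)>n^{-0.1\rho}$ for some $\phi$ with $\|\phi\|_{\rho+k}\le1$. Use the first type of residual, with point evaluations on a regular grid in the other coordinates.

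Disjoint smooth bumps interpolate any grid values $y$ by a function $\psi(v)$ with $\|\psi\|_{\rho+k}\lesssim n^{\rho+k}|y|$. The map $y\mapsto\psi\phi/\{p\,b(\phi)\}$ is a right inverse of norm $\lesssim n^{1.1\rho+k}$. For large $n$ the configuration is sensitive, so $\varepsilon>n^{-1.4\rho}$.

For small $\varepsilon$, taking $n=\lfloor\varepsilon^{-1/(1.4\rho)}\rfloor$ proves the inequality. For other $\varepsilon$ it is trivial. A functional on $C^a$ that annihilates all sections therefore vanishes, which proves density. $\square$

### S4.2 Proof of the theorem

Fix kernels of order $s$ and a $C^\rho$ competitor with kernels of order $s$.

**Step 1: representing the competitor by rows.** Choose a smooth function $Q$, supported in $(0,1)$, with integral one and vanishing moments of orders $1,\ldots,\rho-1$. For $\eta\le1/2$, put
$$Q_{u,\eta}(t)=\eta^{-1}Q\{\pm(t-u)/\eta\},$$
with the plus sign if $u\le1/2$ and the minus sign otherwise. Integration against $Q_{u,\eta}$ evaluates a function $\sigma$ at $u$ with error $\lesssim\eta^\rho\|\sigma\|_\rho$. Under either kernel, $Q_{u,\eta}$ has an unbiased estimator bounded by a constant times $\eta^{-s-1}$.

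Fix $j$. Let $\beta_{u,\eta}$ be the conditional mean, under $A_j$, of the competitor's estimator of $Q_{u,\eta}$. Regard it as a row, acting by integration. Whenever the measures $A_j\sigma$ and $\tilde A_j\tilde\sigma$ are equal,
$$\beta_{u,\eta}(\sigma)=\int Q_{u,\eta}\,\tilde\sigma.\tag{S8}$$

To obtain such pairs, let $\psi_i$ be the estimator of $Q_{v_i,\eta}$ under the true kernel. Compute the measure $E\{Y\prod_{i\ne j}\psi_i(X_i');\,X_j'\in\cdot\}$ under both laws. This gives $A_j\sigma_{v,\eta}=\tilde A_j\tilde\sigma_{v,\eta}$, where
$$\|\sigma_{v,\eta}-m_Y(v,\cdot)\|_0\lesssim\eta^\rho,\qquad\|\tilde\sigma_{v,\eta}\|_\rho\lesssim\eta^{-(k-1)(s+1)}.$$
Moreover, $\sigma_{v,\eta}\to m_Y(v,\cdot)$ in $C^a$ as $\eta\to0$.

Put $\beta=\beta_{u,\eta}-\beta_{u,\eta/2}$, so that $\sup|\beta|\lesssim\eta^{-s-1}$. By (S8),
$$\sup_v|\beta\{m_Y(v,\cdot)\}|\lesssim\eta^{\rho-(k-1)(s+1)}\le\eta^{\rho/2}.$$
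After normalizing $\beta$, Lemma S5 gives $\|\beta\|_{-(\rho+k)}\lesssim\eta^{-s-1+\rho/28}$.

Any $\phi$ with $\|\phi\|_a\le1$ has a smoothing $\phi_\lambda$ with $\|\phi-\phi_\lambda\|_0\lesssim\lambda^a$ and $\|\phi_\lambda\|_{\rho+k}\lesssim\lambda^{a-\rho-k}$. Take $\lambda=\eta^{1/56}$. Since $\rho+k\le2\rho$,
$$\|\beta\|_{-a}\lesssim\eta^{-s-1}\lambda^a\big(1+\eta^{\rho/28}\lambda^{-\rho-k}\big)\lesssim\eta.$$
Thus $\beta_{u,2^{-i}}$ converges in $(C^a)^*$, uniformly in $u$, to a row $b_{j,u}$. These rows are uniformly bounded. Applying the competitor's estimators in all $k$ coordinates and taking limits gives
$$\tilde m(u)=(b_{1,u_1}\otimes\cdots\otimes b_{k,u_k})(m).\tag{S9}$$

Write $(B_j\sigma)(u)=b_{j,u}(\sigma)$. For $\sigma$ in the span of the $\sigma_{v,\eta}$, equation (S8) gives $B_j\sigma=\tilde\sigma$. For these functions, $B_j\sigma$ is continuous and
$$\int B_j\sigma=\int\sigma,\qquad\Big|\int\phi\sigma\Big|\lesssim\|\phi\|_s\,\|B_j\sigma\|_0\quad(\phi\in C^s).\tag{S10}$$
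The inequality follows by integrating the true kernel's estimator of $\phi$ against $A_j\sigma=\tilde A_j\tilde\sigma$. By Lemma S5, continuity of $B_j\sigma$ and (S10) extend to all $\sigma\in C^a$.

**Step 2: well-conditioned rows.** In any fixed interval, place $n$ disjoint translates $\zeta_1,\ldots,\zeta_n$ of a smooth bump whose width is proportional to $1/n$. Taking $\phi=\zeta_i$ in (S10) gives
$$\Big\|\sum_iy_iB_j\zeta_i\Big\|_0\gtrsim n^{-s-1}\max_i|y_i|.$$
Choose points $u_1,\ldots,u_n$ to maximize the absolute determinant of the matrix $\{b_{j,u_l}(\zeta_i)\}_{l,i}$. By Cramer's rule, every vector $\{b_{j,u}(\zeta_i)\}_i$ is a combination of the rows of this matrix with coefficients in $[-1,1]$. The inverse of the matrix therefore has $\ell^\infty$ operator norm $\lesssim n^{s+2}$.

**Step 3: every row is an evaluation.** Fix $b=b_{j,u}$. Let $v^j$ be the value in Assumption 4, and put $F=e(v^j,\cdot)$. Suppose that some smooth $\phi$ has $b(\phi)=0$ and $b(F\phi)\ne0$. Then the smooth function $h(v)=b\{e(v,\cdot)\phi\}$ is bounded away from zero on a small box.

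For each other coordinate, choose $n$ rows by Step 2, with bumps in the corresponding side of this box. Use the second type of residual, and let $\theta$ be the values of $\tilde\tau$ on the resulting grid. Because $q\le k-2$, this is a configuration for large $n$. By (S9), its residual is zero.

Let $\psi(v)$ be a linear combination of products of the bumps. Adding $\psi\phi/(hp)$ to $G$ preserves $b(m_Y)$ and adds $\psi$ to $b(m_{ZY})$. It therefore adds
$$(b_l\otimes b)(m_1)\,b_l(\psi)$$
to $R_l$. The first factor is a value of $\tilde p$, so it is bounded away from zero. Step 2 now gives a right inverse of norm $\lesssim n^{\rho+k+(k-1)(s+2)}$, which is at most $n^{1.2\rho}$ for large $n$. The configuration is sensitive, contradicting Lemma S4.

Hence $b(\phi)=0$ implies $b(F\phi)=0$, and so $(F-c)b=0$ on smooth functions for some constant $c$. We have $b\ne0$ because $\tilde p>0$. Therefore $c=F(t_0)$ for some $t_0\in[0,1]$. Since $F'$ never vanishes, every smooth function that vanishes at $t_0$ is a smooth multiple of $F-c$. Thus $b$ is an evaluation at $t_0$.

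**Step 4: conclusion.** We have $(B_j\sigma)(u)=w_j(u)\sigma\{T_j(u)\}$, where $w_j=B_j1$ is continuous and never zero. By (S10), $w_j$ is positive and $T_j$ maps $w_j(u)\,du$ to Lebesgue measure. Equation (S9) becomes
$$\tilde m(u)=m\{T(u)\}\prod_jw_j(u_j).$$
Hence $T(\tilde X)$ has density $p$ and $\tilde\pi(\tilde X)=\pi\{T(\tilde X)\}$. Therefore $\tilde\Lambda=\Lambda$. The null set in Lemma S4 does not depend on the kernels or on the competitor. $\square$

## S5 Proof of Corollary 2

Let $m'$ be the law of $(X,Z',D',Y')$. It is the image of $m$ under a fixed invertible linear map. The quantities $N/p^2$ and $\Delta/p^2$ are the conditional covariances of $Z$ with $Y$ and with $D$. Therefore
$$N(m')=r_Zr_YN(m),\qquad\Delta(m')=r_Zr_D\Delta(m).$$
So $m'\in\mathcal M_q$, with Wald ratio $\tau r_Y/r_D$. The same calculation applies to any competing law and error rates.

The propensity score of $m'$ is a constant plus $r_Ze$, and a shift of $m$ by $G$ shifts $m'$ by $r_YG$. Theorems 1 and 4 thus apply to $m'$. For Theorem 2, the map $m\mapsto m'$ is a homeomorphism of $\Theta_q$ onto an open subset of $\Theta_q$, so the preimage of a dense $G_\delta$ set is a dense $G_\delta$ set. This identifies $\Lambda'$ and proves (a).

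If $Z'=Z$, the first stage of $m'$ is $r_D(d_1-d_0)$. The weights that define $\tau_c$ are then unchanged, which proves (b).

For (c), candidate error rates are feasible with $X$ observed exactly when they transform each table in the support of $\Lambda'$ into a table compatible with Assumption 1. The resulting $\tau_c$ is a function of those rates and $\Lambda'$. Every competitor has the same $\Lambda'$, so it yields no further values. Conversely, every value that is feasible with $X$ observed remains feasible when the true kernels are applied to $X$. $\square$
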